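\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\p{\partial}\def\D{\nabla}\def\PP{\mathbb P}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cF{\mathcal F}
\def\cH{\mathcal H}\def\cK{\mathcal K}\def\cL{\mathcal L}\def\cN{\mathcal N}
\def\cO{\mathcal O}\def\cR{\mathcal R}\def\cV{\mathcal V}\def\cW{\mathcal W}
\def\cY{\mathcal Y}\def\<{\langle}\def\>{\rangle}\def\e{\varepsilon}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The Ericksen-Leslie system]{Well-posedness of the Ericksen-Leslie system in $L^3_{uloc}(\R^3)$ without a condition on the splay}
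\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong and Mei solved the Ericksen-Leslie system for the Oseen-Frank model in $\R^3$ when $(v_0,\D u_0)$ is small in $L^3_{uloc}$. We determine the Frank constants for which the splay part of $\D u$ can be deleted from their hypothesis and from their estimate: this is possible if and only if $k_1<k_2$. In that range we prove existence and uniqueness, even under a weaker Morrey condition, with no assumption of decay or finite energy. The data may have infinitely many point defects, and the solution is smooth away from their trajectories. For $k_1\ge k_2$ the estimate fails, even for weak solutions.
\end{abstract}
\maketitle

\section{\bf Introduction}

A nematic liquid crystal is a fluid whose molecules align locally along a unit vector $u$, the director. In the Oseen-Frank theory, a distortion of $u$ has energy density
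\begin{align}\label{OF}
W(u,\D u)={}&k_1(\dv u)^2+k_2(u\cdot\curl u)^2+k_3|u\times\curl u|^2\\
&+(k_2+k_4)\big(\tr(\D u)^2-(\dv u)^2\big),\nonumber
\end{align}
where $k_1,k_2,k_3>0$ are the splay, twist and bend constants. Put
$$h(u)=(I-u\otimes u)(\dv W_p-W_u),\qquad \sigma_{ij}(u)=\p_iu\cdot W_{p_j}-W\delta_{ij}.$$
We study the Ericksen-Leslie system for the director and the velocity $v$ in $\R^3$:
\begin{align}
&\p_tv+v\cdot\D v+\D p=\Delta v-\dv\sigma(u),\qquad \dv v=0,\label{EL1}\\
&\p_tu+v\cdot\D u=h(u),\qquad |u|=1.\label{EL2}
\end{align}
This is the system of \cite{HM}, with the pressure shifted by $W$. It does not depend on $k_4$, because the last term of \eqref{OF} is a null Lagrangian. It is invariant under $u\mapsto-u$ and under the scaling $(v,u)\mapsto(\rho v,u)(\rho x,\rho^2t)$.

For equal Frank constants, Wang \cite{W} extended the Koch-Tataru theorem \cite{KT} to small data in $BMO^{-1}\times BMO$, and Hineman-Wang \cite{HW} treated data with $(v_0,\D u_0)$ small in $L^3_{uloc}$. For unequal constants the system is quasilinear. Strong solutions were constructed by Hong-Li-Xin \cite{HLX} and, with the Leslie stress, by Feng-Hong-Mei \cite{FHM} and Hieber-Li-Wilke \cite{HLW}. Hong-Mei \cite{HM} reached the critical space $L^3_{uloc}$. They proved existence when $(v_0,\D u_0)$ is small in this space and $u_0$ tends to a constant at infinity, and uniqueness when the energy is also finite.

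These results exclude point defects. The basic example is the hedgehog
$$H_a(x)=\frac{x-a}{|x-a|},\qquad H=H_0 .$$
It is a stationary solution, but its gradient is not in $L^3_{loc}$, and its mean oscillation is the same on all balls centred at $a$. Its distortion is a pure splay, so it is not seen by
$$\cD u=\D u-\tfrac12(\dv u)(I-u\otimes u).$$
This tensor collects the twist, the bend and the biaxial splay of $u$ (see \cite{MA,Sel}), and $|\cD u|\le|\D u|$. We ask whether $\D u$ can be replaced by $\cD u$ in the theorem of Hong-Mei. We use the critical norms
$$\|f\|_{L^3_R}=\sup_x\|f\|_{L^3(B_R(x))},\qquad \|f\|_{M_R}=\sup_{x,\ r\le R}r^{-1/2}\|f\|_{L^2(B_r(x))}\le C\|f\|_{L^3_R}.$$
When $k_1<k_2$, we fix $\gamma\in(0,\frac15)$ such that
\begin{equation}\label{gamma}
k_3\gamma(\gamma+1)<\min\{4k_1,\,2(k_2-k_1)\}.
\end{equation}

\smallskip
\noindent{\bf Definition.} {\it Let $(v,u)$ solve \eqref{EL1}-\eqref{EL2} in distributions and be smooth outside a possibly empty family of smooth curves $x=a_j(t)$, the defects. It has scale $1$ at time $t$, with constants $C_{m,k}$, if the defects are at least $4$ apart, $|\p_t^{m+1}a_j|\le C_{m,0}$, $|\p_t^m\D^k(v,u)|\le C_{m,k}$ at distance at least $1$ from the defects, and
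\begin{equation}\label{reg}
\big|\p_t^m\D_y^k\big(u(a_j+y,t)\mp H(y)\big)\big|+\big|\p_t^m\D_y^k\big(v(a_j+y,t)-\dot a_j\big)\big|\le C_{m,k}|y|^{\gamma-k}
\end{equation}
for $0<|y|\le1$ and all $m,k\ge0$. Scale $\rho$ is defined by scaling.

The solution is regular if it has a fixed scale, with fixed constants, on every compact time interval, and if its pressure is normalized by $\D p=(\PP-I)\dv(v\otimes v+\sigma)$, where $\PP$ is the Leray projection.}
\smallskip

Our first result is the following existence theorem.

\begin{theorem}\label{thm1}
Let $k_1<k_2$. There are $\e_0,C>0$, depending only on $k_1,k_2,k_3$, with the following property. Let $v_0\in L^2_{loc}$ and $u_0\in H^1_{loc}(\R^3;S^2)$ satisfy
\begin{equation}\label{Ini}
\dv v_0=0,\qquad \|(v_0,\cD u_0)\|_{M_{R_0}}\le\e_0
\end{equation}
for some $R_0>0$. Then there is a regular solution on a maximal interval $(0,T^*)$, with $T^*>R_0^2$, such that:
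\begin{itemize}
\item[(i)] $(v,u)(t)\to(v_0,u_0)$ in $L^2_{loc}\times H^1_{loc}$ as $t\to0$, and
\begin{equation}\label{main}
\sup_{0<t\le R_0^2}\|(v,\cD u)(t)\|_E\le C\|(v_0,\cD u_0)\|_E\quad\text{for }E=M_{R_0}\text{ and }E=L^3_{R_0}.
\end{equation}
If $(v_0,\cD u_0)\in L^3_{R_0}$, then $(v,\cD u)(t)$ converges in $L^3_{loc}$ as $t\to0$.
\item[(ii)] For $t\le R_0^2$ the solution has scale $\sqrt t$, with constants depending only on $k_1,k_2,k_3$, and its defects are at least $R_0$ apart. They start exactly at the points $x$ where $\limsup_{r\to0}r^{-1}\int_{B_r(x)}|\D u_0|^2>1$.
\item[(iii)] If $T^*<\infty$, then $\|(v,\cD u)(t)\|_{M_{\sqrt{T^*-t}}}>\e_0$ for every $t\in(0,T^*)$.
\end{itemize}
\end{theorem}

Nothing is assumed about the number, position or shape of the singularities of $u_0$. Their structure follows from \eqref{Ini}.

\begin{cor}\label{cor}
Let $k_1<k_2$, $\dv v_0=0$ and $(v_0,\cD u_0)\in L^3(\R^3)$. Then a regular solution exists for a positive time. If $\|(v_0,\cD u_0)\|_{L^3(\R^3)}$ is small enough, it is global and has at most one defect.
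\end{cor}

Uniqueness holds without finite energy.

\begin{theorem}\label{thm2}
Let $k_1<k_2$. There is $\e_2>0$ such that two regular solutions on $(0,T)$ coincide if they have the same distributional limit as $t\to0$ and both satisfy $\sup_{t<T}\|(v,\cD u)(t)\|_{M_R}\le\e_2$ for some $R>0$.
\end{theorem}

We take $C\e_0\le\e_2$, so that this applies to the solution of Theorem \ref{thm1} on $(0,R_0^2)$. Our last result shows that the range $k_1<k_2$ is optimal.

\begin{theorem}\label{thm3}
Let $k_1\ge k_2$. There is a divergence-free $v_0\in C_c^\infty(\R^3)$ with the following property. For any $T,R,C>0$ and all sufficiently small $\e>0$, no weak solution on $(0,T)$ with data $(\e v_0,H)$ satisfies
$$\operatorname*{ess\,sup}_{t<T}\|(v,\cD u)(t)\|_{L^3_R}\le C\e .$$
\end{theorem}

We briefly describe the proofs. The null Lagrangian by which Lin \cite{Lin} and Ou \cite{Ou} proved minimality of the hedgehog turns $W$ into a density comparable to $|\cD u|^2$. This gives a local energy estimate in which the defects cost nothing. As in \cite{HW,HM}, we apply it at every scale $\sqrt t$.

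The main difficulty is to pass from one scale to the next. Near a defect, the coupling of $v$ and $u$ is neither small nor of lower order, and the position of the defect is unknown. We recentre each small sphere so that $u$ is balanced on it, in the spirit of Brezis-Coron-Lieb \cite{BCL}, and prove maximal regularity for the coupled linearization.

The second variation at $H$ is classical \cite{He,KO}. Moving conical singularities were treated by Behrndt \cite{Be} for Lagrangian mean curvature flow, and equivariant stability of singular harmonic maps by Germain-Rupflin \cite{GR}. For uniqueness we measure differences in $H^{-1}\times L^2$, following Li-Titi-Xin \cite{LTX} and \cite{HM}.

\begin{remark}
For arbitrary $k_1,k_2,k_3>0$, the choice $k_2+k_4=\min\{k_1,k_2\}$ makes $W$ comparable to $|\D u|^2$. Our proofs, with $\D u$ in place of $\cD u$ and no defects, then give the theorems of \cite{HM} without the conditions at infinity, uniqueness being among regular solutions. Theorem \ref{thm3} concerns the estimate \eqref{main}. It does not exclude a theory for $k_1\ge k_2$ with other defect profiles.
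\end{remark}

Section 2 contains the rigidity and energy estimates. In Section 3 we solve the system near a configuration with defects, and in Section 4 we show that the solution is regular. Sections 5, 6 and 7 prove Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}.

\section{\bf Key local estimates}

Until Section 7 we assume $k_1<k_2$. A constant is \emph{universal} if it depends only on $k_1,k_2,k_3$, and $C,c$ denote such constants. We write $\Pi(\xi)=\xi/|\xi|$ and
$$\Theta(v,u)=\sup_x\|(v,\cD u)\|_{L^2(B_1(x))}.$$

Let $P=I-u\otimes u$, $\mathsf b=(u\cdot\D)u$ and $\mathsf t=u\cdot\curl u$. Then $\D u=\mathsf b\otimes u+P\D uP$. The last term is the sum of $\frac12(\dv u)P$, an antisymmetric part of squared length $\frac12\mathsf t^2$, and a symmetric trace-free part $\Sigma$. With
$$\cN=\tr(\D u)^2-(\dv u)^2=\dv(\mathsf b-u\dv u),$$
we find
\begin{equation}\label{alg}
|\cD u|^2=|\mathsf b|^2+\tfrac12\mathsf t^2+|\Sigma|^2,\qquad |\D u|^2+\cN=|\mathsf b|^2+2|\Sigma|^2 .
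\end{equation}
From now on we take $k_4=2k_1-k_2$, so that
\begin{equation}\label{W}
W=(k_2-k_1)\mathsf t^2+k_3|\mathsf b|^2+2k_1|\Sigma|^2 .
\end{equation}
Thus $W\simeq|\cD u|^2$ and $W-k_1\cN\simeq|\D u|^2$. Since $W$ is quadratic in $\cD u$,
\begin{equation}\label{sig}
|\sigma|\le C|\D u||\cD u|,\qquad h=\dv O(|\cD u|)+O(|\D u||\cD u|).
\end{equation}
Integrating the second identity of \eqref{alg} against the square of a cut-off function gives
\begin{equation}\label{cacc}
\int_{B_r(x)}|\D u|^2\le C\int_{B_{2r}(x)}|\cD u|^2+Cr .
\end{equation}
We call the constant maps and the maps $\pm H_a$ \emph{models}.

\begin{lemma}\label{rigid}
If $u_n\in H^1_{loc}(\R^3;S^2)$ and $\cD u_n\to0$ in $L^2_{loc}$, then a subsequence converges in $H^1_{loc}$ to a model.
\end{lemma}
\begin{proof}
By \eqref{cacc} there is a weak limit $u$, and $\cD u=0$. Since $\int\phi\,\cN$ is weakly continuous for $\phi\in C_c^\infty$, \eqref{alg} shows that the convergence is strong. It also shows, as in \cite{Lin}, that $u$ minimizes the Dirichlet energy in every ball. Hence $u$ is smooth outside a discrete set \cite{SU}.

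For any smooth $u$, put $s=\frac12\dv u$. Insert $\D u=sP+\cD u$ into $\p_k\p_ju^i=\p_j\p_ku^i$ and contract $i$ with $j$. This expresses $(2I-P)(\D s+s^2u)$ linearly in $\D\cD u$ and $s\cD u$. Therefore $Y=(s,sx-u)\in\R^4$ satisfies $\p_jY=-su^jY$ up to terms linear in $\D\cD u$ and $\cD u$. For $n=(n_0,n')=\Pi(Y)$ we obtain
\begin{equation}\label{n}
\D n=c_1\D\cD u+c_2\cD u,\qquad u=\Pi(n_0x-n'),\qquad s=\frac{n_0}{|n_0x-n'|},
\end{equation}
where $c_1,c_2$ are smooth functions of $(x,u,s)$. If $\cD u=0$, then $n$ is constant and $u$ is a model.
\end{proof}

Next we linearize at $H$. Write $x=r\omega$ with $\omega\in S^2$, and let $z\perp H$ and $\xi=rz$. The first variations of $\mathsf b$, $\mathsf t$ and $\Sigma$ are $r^{-1}\p_r\xi$, $r^{-2}\curl_{S^2}\xi$, and $r^{-2}$ times the symmetric trace-free gradient of $\xi$ on $S^2$. By \eqref{W} and Bochner's formula, $L=-h'(H)$ satisfies
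\begin{equation}\label{L}
\begin{gathered}
\<Lz,z\>=2\int_0^\infty\!\!\int_{S^2}\big(k_3|\p_r\xi|^2+r^{-2}\cA\xi\cdot\xi\big)\,d\omega\,dr,\\
L=-2k_3(\p_r^2+2r^{-1}\p_r)+2r^{-2}\cA .
\end{gathered}
\end{equation}
If $Y_l$ is a spherical harmonic of degree $l\ge1$ and $\Lambda=l(l+1)$, then $\cA$ has the eigenvalue $k_1(\Lambda-2)$ on $\D_{S^2}Y_l$ and the eigenvalue $k_2\Lambda-2k_1$ on $\omega\times\D_{S^2}Y_l$. Its kernel consists of the \emph{translation modes} $b\cdot\D H$, $b\in\R^3$. Its next eigenvalue is the right side of \eqref{gamma}.

We use the weights and norms
$$\Phi=\Phi_{x_0,R}=(1+|x-x_0|^2/R^2)^{-2},\qquad\|f\|^2=\int|f|^2\Phi .$$
They satisfy $|\D^k\Phi|\le C_kR^{-k}\Phi$ and $R^{-3}\Phi_{0,R}*\Phi\le C\Phi$. Cutting off the Newtonian kernel at radius $R$, as in \cite{LR}, we write
\begin{equation}\label{P}
(\PP-I)\dv F=\D T_RF+K_R*F,\qquad \|T_RF\|+R\|K_R*F\|\le C\|F\|.
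\end{equation}
Here $T_R$ is a Calder\'on-Zygmund operator with kernel supported in $B_R$, and $|K_R|\le CR^{-4}\Phi_{0,R}$. This defines $\PP\dv$ on $L^1_{uloc}$. By Liouville's theorem, \eqref{P} is the only gradient $\D p$ such that $\D p+\dv F$ is divergence-free and $e^{\tau\Delta}\D p\to0$ as $\tau\to\infty$.

Suppose that a solution with normalized pressure has $\Theta\le\theta\le1$ on a time interval. By \eqref{sig}, \eqref{cacc} and \eqref{P}, on every unit ball $B$,
\begin{equation}\label{dt}
\|\p_tu\|_{H^{-3}(B)}\le C\theta,\qquad\|\p_tv\|_{H^{-4}(B)}\le C\theta .
\end{equation}
Interpolation then gives
\begin{equation}\label{hol}
\|u(t)-u(s)\|_{L^2(B)}+\|v(t)-v(s)\|_{H^{-1}(B)}\le C(\theta|t-s|)^{1/4}.
\end{equation}

\begin{lemma}\label{energy}
Let $(v,u)$ be regular on $(0,T]$. Suppose that $(v,\cD u)$ is bounded in $L^2_{uloc}$, that $(v,u)$ converges in $L^2_{loc}\times H^1_{loc}$ as $t\to0$, and that
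\begin{equation}\label{hardy}
\|(|v|+|\D u|)(t)f\|_{L^2}\le C_0\big(\|\D f\|_{L^2}+t^{-1/2}\|f\|_{L^2}\big)\quad\text{for all }f\in H^1(\R^3),
\end{equation}
with $C_0$ universal. Then $\mathcal E(t)=\int(\frac12|v|^2+W)\Phi$ satisfies
$$\mathcal E(t)+\frac12\int_0^t\big(\|\D v\|^2+\|h\|^2\big)ds\le e^{C\sqrt t/R}\,\mathcal E(0)\qquad\text{for }t\le\min\{T,R^2\}.$$
\end{lemma}
\begin{proof}
Away from the defects, $\dv\sigma=\D u^Th$, and therefore
\begin{multline*}
\p_t(\tfrac12|v|^2+W)+|\D v|^2+|h|^2+v\cdot\D p\\
=\dv\big(W_p^T(h-v\cdot\D u)+\tfrac12\D|v|^2-\tfrac12|v|^2v\big).
\end{multline*}
By \eqref{reg}, the density and the flux are $O(|x-a_j|^{\gamma-2})$. Hence the identity holds across the defects, and we may integrate it against $\Phi$. By \eqref{hardy}, the flux contributes at most
\begin{equation}\label{flux}
CR^{-1}\mathcal E^{1/2}\big(\|\D v\|+\|h\|+t^{-1/2}\mathcal E^{1/2}\big).
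\end{equation}

For the pressure, we move the operators in \eqref{P} onto $v\Phi$. As they commute with derivatives, $\int v\cdot\D p\,\Phi=\int(v\otimes v+\sigma):f\,\Phi$, where
$$\|f\|\le CR^{-1}\|v\|,\qquad\|\D f\|\le CR^{-1}(\|\D v\|+R^{-1}\|v\|).$$
By \eqref{sig} and \eqref{hardy}, this term is also bounded by \eqref{flux}. Thus
$$\mathcal E'+\tfrac12(\|\D v\|^2+\|h\|^2)\le CR^{-1}t^{-1/2}\mathcal E,$$
and Gronwall's inequality applies.
\end{proof}

\section{\bf Local existence near a configuration with defects}

A \emph{background} is a set $A\subset\R^3$, whose points are at least $30$ apart, together with a map $\bar u$ into $S^2$ such that $\bar u=\pm H_a$ in $B_4(a)$ for $a\in A$ and $|\D^k\bar u|\le C_*r^{-k}$ for $k\le3$. Here
$$r=\min\{1,\dist(\cdot,A)\},$$
and $C_*$ is twice the constant needed for $H$. In local formulas we take $a=0$ and the sign $+$. We put $\delta=\gamma/2$.

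\subsection*{Coordinates}
Let $z\perp\bar u$. On the sphere of radius $r\le1$ about $a\in A$, let $-b(r)\cdot\D H$ be the $L^2(S^2)$-projection of $z$ onto the translation modes. Fix a cut-off function $\chi(r)$ equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$. Put $\zeta=\chi b$ in the balls $B_1(a)$ and $\zeta=0$ elsewhere, and let $w=z+\zeta\cdot\D\bar u$. Both $\zeta=\zeta[z]$ and $w=w[z]$ are linear in $z$.

A pair $U=(V,z)$ with $\dv V=0$ represents $(v,u)$ through
\begin{equation}\label{chart}
\begin{gathered}
\Psi(y)=y+\zeta,\qquad J=\det\D\Psi,\\
u\circ\Psi=\hat u:=\Pi(\bar u+w),\qquad v\circ\Psi=J^{-1}\D\Psi\,V .
\end{gathered}
\end{equation}
Then $\dv v=0$, and the defects of $u$ are the points $\Psi(a)$.

Fix a weight $\Phi$ with $R\ge1$. No constant below depends on it. We define
\begin{gather*}
\|z\|_\cH=\|z\|,\qquad\|z\|_\cV=\|z\|+\|\D w\|+\|r^{-1}\D\zeta\|,\qquad\|f\|_\cY=\|r^{1/2-\delta}f\|,\\
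\|z\|_\cW=\|z\|+\sum_{k=0}^2\|r^{k-3/2-\delta}\D^kw\|+\sum_{k=1}^2\|r^{k-5/2-\delta}\D^k\zeta\|,
\end{gather*}
and $\|f\|_{\cV^*}=\sup\{|\<f,\Phi\varphi\>|:\|\varphi\|_\cV\le1\}$. By Hardy's inequality, $\cW\subset\cV\subset\cH\subset\cY\subset\cV^*$, and multiplication by smooth functions is locally bounded on $\cV$. For velocities we use the weighted $L^2$- and $H^1$-norms and
$$\|g\|_{H^{-1}}=\inf\{\|F\|+R\|f\|:\ g=\dv F+f\}.$$
For each space $E$, the \emph{uniform norm} $[\,\cdot\,]_E$ is the supremum of $\|\cdot\|_E$ over $x_0$, with $R=1$.

Let $q=3/(1-\delta)>3$. The Sobolev and trace inequalities on dyadic annuli give
\begin{equation}\label{emb}
\begin{gathered}
|w|+|\D\zeta|\le Cr^\delta[z]_\cW,\qquad \|\D w\|_{L^q(B_1(x))}\le C[z]_\cW,\\
\|\D w(r\,\cdot)\|_{L^2(S^2)}\le Cr^{\delta-1}[z]_\cW .
\end{gathered}
\end{equation}
They also give, for a radial function $j$,
\begin{equation}\label{rad}
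\|jf\|_{L^2(B_1)}^2\le C\|f\|_{H^1(B_1)}^2\int_0^1j^2\,r\,dr .
\end{equation}
In particular, $\Psi$ is a $C^1$ diffeomorphism when $[z]_\cW$ is small.

The variation of $u$ in the direction $\varphi$, composed with $\Psi$, is
$$\cB(z)\varphi=d\Pi(\bar u+w)\,w[\varphi]-\D\hat u\,(\D\Psi)^{-1}\zeta[\varphi].$$
Note that $\cB(0)=I$. Define $\cB^*$ by $\<\cB^*N,\varphi\>=\int N\cdot\cB\varphi\,J\,dy$, and put
$$G(z)=-\cB(z)^*\big(h(u)\circ\Psi\big),\qquad L=G'(0).$$

\begin{lemma}\label{maps}
For small $[z]_\cW$, the following depend smoothly on $z$, with universal bounds on all derivatives:
\begin{itemize}
\item[(a)] $\cB(z)$ and $\cB(z)^*$, as operators on $\cH$ and on $\cY$;
\item[(b)] $G(z)\in\cY$;
\item[(c)] $G'(z)$, as a symmetric operator from $\cV$ to $\cV^*$.
\end{itemize}
Moreover, $\dv\sigma=\D u^Th$ holds across the defects.
\end{lemma}
\begin{proof}
Away from $A$ this is the Sobolev embedding, so we work in $B_1$. There $\cB(z)$ acts separately on each sphere, on which $\zeta[\varphi]/r$ is a constant bounded by $C\|\varphi(r\,\cdot)\|_{L^2(S^2)}$. Hence (a) follows from \eqref{emb}.

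For (b), rescale the annulus $r\simeq2^{-n}$ to unit size. There $h(u)\circ\Psi$ is a sum of terms $\D^2\hat u$, $\D\hat u\D\hat u$ and $\D^2\zeta\D\hat u$, with coefficients smooth in $(\hat u,\D\zeta)$. Since $\zeta$ is radial, it is a smooth $L^2$-valued function of $(w,\D\zeta)\in H^2\times H^1$. This function vanishes at $0$. We multiply the resulting bounds by $2^{n\delta}$ and sum their squares.

By \eqref{sig} and \eqref{emb}, the spherical means of $|\cD u|\circ\Psi$ and $r|\sigma|\circ\Psi$ are $O(r^{\delta-1})$. Thus integration by parts produces no boundary term at the defect. This proves the last assertion, and shows that $G$ is the first variation of
$$\int W\big(\hat u,\D\hat u(\D\Psi)^{-1}\big)J\,dy .$$
The second variation is a quadratic form in $\D w[\varphi]$ and in the products of $(\D\bar u,\D w)$ with $(w[\varphi],\D\zeta[\varphi])$. Its coefficients are smooth in $(\bar u,w,\D\zeta)$. By Hardy's inequality and \eqref{emb}, each of these quantities is bounded in $L^2$ by $C\|\varphi\|_\cV$. This gives (c).
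\end{proof}

Since $\cD H=0$, the form of $L$ near $A$ is \eqref{L}. Let $\psi$ be the square of a cut-off function equal to $1$ on the balls $B_2(a)$ and supported in the balls $B_3(a)$. Pairings of complex functions are Hermitian.

\begin{lemma}\label{ell}
There are numbers $Q_1\ge c\|z\|_\cV^2$ and $Q_2\ge0$ such that
\begin{equation}\label{gard}
|\<Lz,\Phi z\>-Q_1|+|\<Lz,\psi\Phi z\>-Q_2|\le C\|z\|_\cH\|z\|_\cV .
\end{equation}
If $z\in\cV$ and $Lz\in\cY$, then
\begin{equation}\label{ellest}
\|z\|_\cW\le C(\|Lz\|_\cY+\|z\|_\cV).
\end{equation}
\end{lemma}
\begin{proof}
Near $A$, the form \eqref{L} controls the $\cV$-norm up to an $L^2$ term, by Hardy's inequality. Away from $A$ the same holds because $W-k_1\cN\simeq|\D u|^2$. A partition of unity gives G\aa rding's inequality. We apply it to $\Phi^{1/2}z$ and $(\psi\Phi)^{1/2}z$. Near $A$ the form is a sum of squares of first-order operators with bounded leading coefficients, so the commutators are bounded as in \eqref{gard}.

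For \eqref{ellest}, interior regularity and a radial cut-off reduce the proof to $z$ supported in $B_1$. Use the variable $\log r$. On an eigenspace of $\cA$ with eigenvalue $\mu>0$, the operator $\frac12r^{2-\delta}Lr^\delta$ has symbol $\mu-k_3(\delta+i\tau)(\delta+1+i\tau)$. By \eqref{gamma}, its real part is at least $c(\mu+\tau^2)$. Plancherel's theorem gives a solution with the required bound. It differs from $z$ by a combination of $r^{\nu_+}$ and $r^{\nu_-}$, where $\nu_+>\delta$ and $\nu_-<-1$. These two terms are excluded at $\infty$ and at $0$ respectively.

On the translation modes, the equation $Lz=f$ reads $-2k_3\xi''=rf$. Since $\cV$ imposes no condition on $\xi(0)$, we have $\xi'(0)=0$. Hardy's inequality gives
$$\int r^{-1-2\delta}|\xi'|^2dr\le C\int r^{1-2\delta}|\xi''|^2dr\le C\int r^{1-2\delta}|f|^2r^2dr,$$
which is the remaining estimate.
\end{proof}

\subsection*{The transformed system}
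Put $M=J^{-1}\D\Psi^T\D\Psi$, $Z=(\D\Psi)^{-1}\p_t\zeta$ and
$$N=\cB(z)\p_tz+J^{-1}V\cdot\D\hat u=(\p_tu+v\cdot\D u)\circ\Psi .$$
Equation \eqref{EL2} is equivalent to
$$\cF_2(U):=\cB(z)^*N+G(z)=0 .$$
The velocity, regarded as a $1$-form, pulls back to $MV$. By Cartan's formula, \eqref{EL1} becomes
\begin{multline*}
\p_t(MV)+M\curl(M\curl(MV))+\curl(MV)\times(J^{-1}V-Z)+\D\hat u^TN\\
+\D\big((p+\tfrac12|v|^2)\circ\Psi-MV\cdot Z\big)=0 .
\end{multline*}
We rewrite this as
\begin{equation}\label{pull}
\p_tV-\Delta V+\dv\big(V\otimes V+(1-\psi)\sigma(\hat u)\big)+\p_t(MV-V)+g+\D\pi=0 .
\end{equation}
Here $\pi=p$ outside the balls $B_1(a)$, and
\begin{align*}
g={}&M\curl(M\curl(MV))+\Delta V+\curl(MV)\times(J^{-1}V-Z)\\
&-\curl V\times V+\psi\D\hat u^TN+\sigma(\hat u)\D\psi
\end{align*}
is supported in the balls $B_3(a)$.

Fix bump functions $\theta_a$ of integral $1$, translates of each other, supported in $B_3(a)\setminus B_2(a)$. For $f=\sum f_a$ with $f_a$ supported in $B_3(a)$, put $\cK f=\sum(f_a-\<f_a,1\>\theta_a)$. By Poincar\'e's inequality, $\cK f=\dv F$ with $F$ supported in the balls $B_4(a)$ and $\|F\|_{L^2(B_4(a))}\le C\|f_a\|_{H^{-1}(\R^3)}$. By \eqref{P}, $\PP\cK$ is bounded on both $H^{-1}$ and $L^2$. We set
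$$\cF_1(U)=\p_tV-\Delta V+\PP\dv\big(V\otimes V+(1-\psi)\sigma(\hat u)\big)+\PP\cK\big(\p_t(MV-V)+g\big),$$
and $\cF=(\cF_1,\cF_2)$.

\begin{lemma}\label{equiv}
Let $U$ be small, and smooth in $t$, for the uniform norm of $H^1\times\cW$. Then $\cF(U)=0$ if and only if $(v,u)$ solves \eqref{EL1}-\eqref{EL2} with normalized pressure.
\end{lemma}
\begin{proof}
Inserting $\cK$ into \eqref{pull} amounts to adding a force $\sum c_a(t)\theta_a$ to \eqref{EL1}, where $c_a$ is the integral of $\p_t(MV-V)+g$ over $B_3(a)$. Assume either of the two statements. Test the equations for $v$ and for $V$ with a cut-off function equal to $1$ on $B_3(a)$ and supported in $B_4(a)$. The fluxes agree, so $c_a=\frac d{dt}\int_{B_4(a)}(v-V)$. In this ball $v-V$ is divergence-free and compactly supported, so $c_a=0$. Finally, $p-\pi\in L^2_{uloc}$, so the two normalizations agree by the characterization after \eqref{P}.
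\end{proof}

The linearization of $\cF$ at $0$ is
$$\cL U=\Big(\p_tV-\Delta V+\PP\cK\big(\psi\D\bar u^T(\p_tz+V\cdot\D\bar u)\big)+\ell z,\ \ \p_tz+V\cdot\D\bar u+Lz\Big).$$
The term $\ell z$ comes from $\sigma(\hat u)$, and $\|\ell z\|_{H^{-1}}\le C\|z\|_\cV$.

Let $T\le16$ and $\mu\in\{0,\frac12\}$. We use weighted H\"older spaces on $(0,T]$, as in \cite{Lu}:
$$\|f\|_{C_\mu(E)}=\sup_tt^{-\mu}\|f(t)\|_E+\sup_{s<t}\frac{s^{1/4}\|f(t)-f(s)\|_E}{(t-s)^{\mu+1/4}}.$$
Let $X$ consist of the pairs $(V,z)$ with
$$V\in C_0(H^1)\cap C_{1/2}(L^2)\cap L^\infty H^{-1},\qquad z\in C_0(\cW)\cap C_{1/2}(\cV),\qquad\p_tz\in C_0(\cH).$$
Let $Y=Y_1\times Y_2$, where
$$Y_1=C_0(H^{-1})+\p_t\big(C_{1/2}(L^2)\cap L^\infty H^{-1}\big),\qquad Y_2=C_0(\cH)+\big(C_0(\cY)\cap C_{1/2}(\cV^*)\big).$$
First components are divergence-free. We regard $U_0=(V_0,z_0)\in H^1\times\cW$ as a constant path.

\begin{lemma}\label{nonlin}
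The maps
\begin{align*}
\cR(U_0,U')&=\cF(U_0+U')-\cF(U_0)-\cL U'\in Y,\\
\cR_0(U_0)&=\cF(U_0)-\cL U_0-(0,G(z_0)-Lz_0)\in H^{-1}\times\cH
\end{align*}
are smooth near $0$ for the uniform norms, with universal bounds. On the set $[U_0]_{H^1\times\cW}+[U']_X\le\kappa$, their Lipschitz constants for the weighted norms are at most $C\kappa$.
\end{lemma}
\begin{proof}
We first fix $t$. By \eqref{emb} and \eqref{rad}, multiplication by $M$ is bounded on $L^2$ and on $H^1$, and depends smoothly on $z$. For $f\in H^1$, Hardy's inequality, \eqref{emb} and \eqref{rad} give locally
$$\|f\D\hat u\|_{L^2}\le C\|f\|_{H^1},\qquad\|fZ\|_{L^2}\le C\|\p_tz\|_{L^2}\|f\|_{H^1}.$$
Hence $g\in H^{-1}$, $V\otimes V+(1-\psi)\sigma\in L^2$ and $\cB^*N\in\cH$ are smooth functions of $(V,z,\p_tz)\in H^1\times\cW\times\cH$. So is $G(z)\in\cY$. Such functions act smoothly on the spaces $C_0$.

It remains to treat the $C_{1/2}$-norms of the increments of $G(z)$ and $MV$. We write
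$$G(z(t))-G(z(s))=\int_0^1G'\big(\vartheta z(t)+(1-\vartheta)z(s)\big)\,d\vartheta\;(z(t)-z(s))$$
and use Lemma \ref{maps}(c). The same formula applies to $MV$. By \eqref{rad}, its differential maps $L^2\times\cV$ to $L^2$, and depends smoothly on $U\in H^1\times\cW$.

The differentials of $\cR$ and $\cR_0$ vanish at $0$. All the estimates above are local before $\PP$ is applied. In the estimate of a difference, we bound the coefficients by the uniform norms and sum the squares against $\Phi$.
\end{proof}

\begin{lemma}\label{lin}
The operator $\cL:X\to Y$ is an isomorphism, and its inverse is bounded by a universal constant. If $U(0)\in H^1\times\cW$, $U-U(0)\in X$ and $\cL U=F\in Y$, then
\begin{equation}\label{smooth}
\begin{aligned}
\|U(t)\|_{H^{-1}\times\cH}&\le C\big(\|U(0)\|_{H^{-1}\times\cH}+\|F\|_Y\big),\\
\|U(t)\|_{H^1\times\cW}+\|\p_tz(t)\|_\cH&\le C\big(t^{-1}\|U(0)\|_{H^{-1}\times\cH}+\|F\|_Y\big).
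\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
{\it Step 1: the resolvent.} Replace $\p_t$ by $\lambda$, where $\operatorname{Re}\lambda\ge\lambda_0$ and $\lambda_0$ is large. We claim that the system with right side $(g_1+\lambda g_2,\,f_1+f_2)$ is uniquely solvable, with
\begin{multline}\label{res}
\|V\|_{H^1}+|\lambda|^{1/2}(\|V\|+\|z\|_\cV)+|\lambda|\|z\|\\
\le C\big(\|g_1\|_{H^{-1}}+\|f_1\|+|\lambda|^{1/2}(\|g_2\|+\|f_2\|_{\cV^*})\big).
\end{multline}
For the equation $(\lambda+L)z=f_1+f_2$ alone, this follows from \eqref{gard} and the Lax-Milgram theorem. After subtracting its solution, we may assume $f_1=f_2=0$. Then $z=-(\lambda+L)^{-1}(V\cdot\D\bar u)$. With $N=\lambda z+V\cdot\D\bar u=-Lz$, we have
$$\|N\|+|\lambda|\|z\|+|\lambda|^{1/2}\|z\|_\cV\le C\|V\|_{H^1}.$$
The coupling term has a sign. Indeed, by \eqref{gard},
$$\operatorname{Re}\<N,\psi\Phi\,V\cdot\D\bar u\>=\|\psi^{1/2}N\|^2+\operatorname{Re}\big(\bar\lambda\<Lz,\psi\Phi z\>\big)\ge-C|\lambda|^{-1/2}\|V\|_{H^1}^2 .$$

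Test the first equation with $\Phi V$. By \eqref{P} and $\dv V=0$, omitting $\PP\cK$ causes an error of at most $C\|N\|\|V\|$. Put $E=|\<g_1+\lambda g_2,\Phi V\>|$. The real part and the modulus give
\begin{gather*}
\|V\|_{H^1}^2\le C|\lambda|^{-1/2}\|V\|_{H^1}^2+C\|V\|_{H^1}\|V\|+CE,\\
|\lambda|\|V\|^2\le C\|V\|_{H^1}^2+E .
\end{gather*}
For large $\lambda_0$ these imply \eqref{res}. They persist when the coupling terms are multiplied by a number in $[0,1]$. Solvability therefore follows from that of $\lambda-\Delta$, by the method of continuity. A Neumann series extends \eqref{res} to a sector $|\arg(\lambda-\lambda_0)|\le\vartheta_0$ with $\vartheta_0>\pi/2$.

{\it Step 2: time estimates.} Let $m(\lambda):E\to E'$ be holomorphic in this sector, with norm at most $C|\lambda|^{\mu-\nu}$, where $\mu,\nu\in\{0,\frac12\}$. We claim that $m(\p_t)$ maps $C_\mu(E)$ to $C_\nu(E')$.

By the Mikhlin theorem for vector-valued Besov spaces \cite{Am}, it maps the H\"older space $C^{\mu+1/4}$ to $C^{\nu+1/4}$, for arbitrary Banach spaces. It is causal, and the $j$-th derivative of its kernel is $O(t^{\nu-\mu-1-j})$. Take $f$ of norm $1$, extended by a constant after $T$, and split it into pieces $f_k$ supported in $t\simeq2^{-k}$. The $C^{\nu+1/4}$-norm of $m(\p_t)f_k$ is $O(2^{k/4})$. With causality, this gives the required bounds for $t\simeq2^{-k}$. For $t\gg2^{-k}$, its $j$-th derivative is $O(t^{\nu-\mu-1-j}2^{-k(1+\mu)})$, which sums to $O(t^{\nu-j})$. This proves the claim.

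Applied to \eqref{res}, the claim bounds all parts of the $X$-norm except two. The $C_0(\cW)$ bound follows from \eqref{ellest} and the second equation. The $L^\infty H^{-1}$ bound follows by integrating the first equation. Uniqueness follows from the Laplace transform and causality.

For \eqref{smooth} we may now assume $F=0$. The Laplace transform solves the resolvent system with $f_1=z(0)$ and $g_1=V(0)+\PP\cK(\psi\D\bar u^Tz(0))$. The first equation shows that $|\lambda|\|V\|_{H^{-1}}$ also obeys the bound \eqref{res}. We invert the transform along a contour in the sector and apply \eqref{ellest}.
\end{proof}

\begin{prop}\label{local}
There is a universal $\kappa_0>0$ such that the following holds. If
\begin{equation}\label{small}
[U_0]_{H^1\times\cW}+[\cF(U_0)]_{H^{-1}\times\cH}\le\kappa\le\kappa_0,
\end{equation}
then $\cF(U)=0$ has a solution $U=U_0+U'$ on $(0,16]$ with $[U']_X\le C\kappa$. For every $T\le16$, it is the only solution on $(0,T]$ with $U'$ in a ball of universal radius for $[\,\cdot\,]_X$. Moreover,
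\begin{equation}\label{Xest}
\|U'\|_X\le C\|\cF(U_0)\|_{H^{-1}\times\cH},\qquad[(t\p_t)^mU(t)]_{H^1\times\cW}\le C_m .
\end{equation}
\end{prop}
\begin{proof}
By Lemmas \ref{nonlin} and \ref{lin}, $U'\mapsto-\cL^{-1}(\cF(U_0)+\cR(U_0,U'))$ is a contraction. This also gives the first estimate.

For the second we use Angenent's parameter trick \cite{An}. For $\tau\le1$ near $1$, $U(\tau t)$ solves the system in which $\p_t$ is replaced by $\tau^{-1}\p_t$. That system depends smoothly on $\tau$. By the implicit function theorem, $\tau\mapsto U'(\tau\,\cdot)\in X$ is smooth, with universal bounds. We evaluate its derivatives at time $t$.
\end{proof}

\section{\bf Higher regularity estimates}

\begin{prop}\label{higher}
The solution of Proposition \ref{local} represents a regular solution on $(0,16]$. On $[1,16]$ it has scale $1$ with universal constants.
\end{prop}
\begin{proof}
We work on $[1,16]$; other compact intervals are treated in the same way. The system \eqref{EL1}-\eqref{EL2} holds by Lemma \ref{equiv}. The defect curves are smooth by \eqref{Xest}.

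{\it Step 1: interior estimates.} Suppose that $v\in L^\infty H^1$ and $u\in L^\infty H^2$ in a parabolic cylinder. Then all spatial derivatives are bounded in smaller cylinders, in terms of these norms (compare \cite[Lemma 3.1]{HM}). Indeed, $u$ is H\"older continuous. In coordinates on $S^2$, \eqref{EL2} is then a strongly parabolic system with H\"older coefficients and right side $O(|v|^2+|\D u|^2)$. Equation \eqref{EL1} is the Stokes system with a stress of the same size. The class $(v,\D u)\in L^\infty L^6$ is subcritical. The claim follows by alternating interior $L^p$-estimates for $u$ with Serrin's vorticity argument \cite{Ser} for $v$.

Let $a(t)$ be a defect and $(\tilde v,\tilde u)(y,t)=(v,u)(a(t)+y,t)$. Rescale the annulus $|y|\simeq r$ to unit size. By the claim, applied at scale $r$, the functions $\tilde u-H$ and $r\tilde v$ have all spatial derivatives bounded there, uniformly in $r$. For a test function $\varphi$, put $\varphi^\sharp(y)=\varphi(y+\zeta-\zeta(0))$. Then
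$$\int\tilde u\cdot\varphi=\int\hat u\cdot\varphi^\sharp J,\qquad\int\tilde v\cdot\varphi=\int(\D\Psi\,V)\cdot\varphi^\sharp .$$
By \eqref{Xest}, each time derivative of the two functions is therefore bounded in some negative Sobolev space. By interpolation, all their mixed derivatives are bounded. The same argument gives the required bounds away from the defects.

Write $f\in\cO(\beta)$ if $|\p_t^m\D^kf|\le C_{m,k}r^{\beta-k}$ for all $m,k$. On the rescaled annulus, our two functions are $O(r^\delta)$ and $O(r^{1/2})$ in $L^2$. Interpolating again, we get $\tilde u-H\in\cO(\delta/2)$ and $\tilde v\in\cO(-2/3)$.

{\it Step 2: the director.} We use the following result on conical points \cite{Ko,LM}. Consider a dilation-homogeneous second-order elliptic system on $\R^3\setminus\{0\}$. A Stokes-type system is allowed, with the pressure one degree lower. Suppose that it has no nonzero homogeneous solution of degree $\nu$ with $\beta\le\operatorname{Re}\nu\le\beta'$. Then a solution in $\cO(\beta)$ with right side in $\cO(\beta'-2)$ lies in $\cO(\beta'')$ for all $\beta''<\beta'$, with corresponding bounds.

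Write $\tilde u=\Pi(H+\tilde w)$ with $\tilde w\perp H$, and put $\mathsf v=\tilde v-\dot a$. We have $h=\p_t\tilde u+\mathsf v\cdot\D\tilde u\in\cO(-5/3)$. If $\tilde w\in\cO(\beta)$ with $\beta>0$, it follows that
$$L\tilde w\in\cO(2\beta-2)+\cO(-5/3).$$
By \eqref{L} and \eqref{gamma}, $L$ has no homogeneous solution with $0<\operatorname{Re}\nu\le\gamma'$, for some $\gamma'>\gamma$. Finitely many iterations give $\tilde w\in\cO(\gamma)$.

{\it Step 3: the velocity.} Now $\D\tilde u^T\D\tilde u=r^{-2}(I-\omega\otimes\omega)+\cO(\gamma-2)$. If $\mathsf v\in\cO(\beta)$ with $\beta\ge-2/3$, then \eqref{EL1} gives
$$-\Delta\mathsf v+r^{-2}(I-\omega\otimes\omega)\mathsf v+\D p\in\cO(\beta+\gamma-2)+\cO(-1),\qquad\dv\mathsf v=0 .$$
We compute the homogeneous solutions of the operator on the left. Put $s=\nu(\nu+1)$. For $l=0$ they have $\nu=-2$ or $\nu=1$. The fields $r^\nu\omega\times\D_{S^2}Y_l$ require $s=\Lambda+1$. The remaining divergence-free fields are $\curl\curl(y\,r^{\nu+1}Y_l)$, with tangential part $(\nu+2)r^\nu\D_{S^2}Y_l$. For them, the curl of the equation reads
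$$\big((\nu+1)(\nu+2)-\Lambda\big)\big(\nu(\nu-1)-\Lambda\big)=(\nu+2)(\nu-1).$$
This is $s^2-(2\Lambda+3)s+\Lambda^2-2\Lambda+2=0$. For $\Lambda\ge2$ its roots are real and at least $(7-\sqrt{41})/2>\frac6{25}$. Hence there is no homogeneous solution with $-1\le\operatorname{Re}\nu\le\frac15$. Iteration gives $\mathsf v\in\cO(\gamma)$, which completes \eqref{reg}.
\end{proof}

\section{\bf Existence of $L^3_{uloc}$-solutions}

A \emph{state} is a pair $(v,u)$ with $\dv v=0$ and a set $A$ of defects. It is \emph{$\Gamma$-bounded} if the defects are at least $2/\Gamma$ apart,
$$|v|+r|h(u)|\le\Gamma,\qquad r^{k-\gamma}|\D^kv|+r^k|\D^ku|\le\Gamma\quad(1\le k\le5),$$
and $|\D^k(u\mp H_a)|\le\Gamma r^{\gamma-k}$ in $B_{1/\Gamma}(a)$ for $a\in A$ and $0\le k\le5$. Boundedness at scale $\rho$ is defined by scaling.

\begin{lemma}\label{state}
Given $\Gamma\ge1$ and a small $\kappa>0$, there is $\theta>0$ such that every $\Gamma$-bounded state with $\Theta\le\theta$ has the following properties.
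\begin{itemize}
\item[(a)] The defects are at least $30$ apart, and $\|v\|_{L^\infty}+[v]_{H^1}+[h]_{L^2}\le\kappa$. In $B_{10}(a)$ we have $|\D^k(u\mp H_a)|\le\kappa r^{3\gamma/4-k}$ for $k\le4$. On each set $B_{10}(x)\cap\{r\ge\frac12\}$, $u$ is $\kappa$-close in $C^4$ to a model.
\item[(b)] For some background, the state has coordinates $U_0$ satisfying \eqref{small} and
\begin{equation}\label{resid}
\|\cF(U_0)\|_{H^{-1}\times\cH}\le C(\|v\|_{H^1}+\|\cD u\|+\|h\|).
\end{equation}
The same background serves for any other such state whose director is $\theta$-close to $u$ in $L^2_{uloc}$.
\item[(c)] A regular solution on $[0,T]$ which starts from this state agrees, for $t\le\min\{T,16\}$, with the solution of Proposition \ref{local}.
\end{itemize}
\end{lemma}
\begin{proof}
Take any sequence of translates of such states with $\theta\to0$. By Lemma \ref{rigid}, a subsequence tends to $(0,m)$ for a model $m$. By the $\Gamma$-bounds, the convergence holds in $C^4$ away from the limits of the defects. Each such limit is a singular point of $m$, so there is at most one. The bounds near the defects now give (a).

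For (b), let $\bar u=\Pi(\phi(\pm H_a)+(1-\phi)u)$ near $a$ and $\bar u=u$ elsewhere, where $\phi=1$ on $B_4(a)$ and $\phi=0$ outside $B_5(a)$. Outside the balls $B_1(a)$, \eqref{chart} determines $z$ directly.

Inside $B_1(a)$, take $a=0$. Let $a'$ be the defect of the state to be represented; it is close to $0$. Fix a small constant $c_0$. For $r\le1$ and $|\zeta-a'|\le c_0r$, define $w$ and $z$ on the sphere of radius $r$ by
\begin{equation}\label{sphere}
\Pi(\omega+w)=u(r\omega+\zeta),\qquad z=w-\zeta\cdot\D H .
\end{equation}
By (a), $r|\p_\zeta z|\le C(c_0+\kappa)$. Hence $\zeta\mapsto\chi(r)b[z]$ is a contraction of this ball. Its fixed point gives the coordinates. Differentiating the fixed point equation, we see that the $k$-th derivatives of $w$ and $(\zeta-a')/r$ are $O(\kappa r^{3\gamma/4-k})$ for $k\le2$. As $\delta<3\gamma/4$, $[U_0]_{H^1\times\cW}$ is small. The estimate \eqref{resid} follows from the definition of $\cF$ and \eqref{sig}. Using (a) with a smaller $\kappa$, we obtain \eqref{small}.

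For (c), the same construction gives coordinates which are smooth in $t$ near $0$. Their $X$-norm on $(0,t]$ tends to $[\p_tz(0)]_\cH\le C\kappa$ as $t\to0$. By Lemma \ref{equiv}, the two solutions agree for a short time. At every time and at all small scales, a regular solution is a state with universal $\Gamma$, and its $\Theta$ tends to $0$ with the scale. So two regular solutions which agree at one time agree shortly afterwards, and hence at all later times.
\end{proof}

The proof shows that regular solutions are unique forward in time. We fix a universal $\Gamma_0$ which bounds three kinds of states:
\begin{itemize}
\item those of a regular solution, at small scales;
\item those given by Proposition \ref{higher} on $[1,16]$, at scales between $1$ and $10$;
\item those constructed in Lemma \ref{approx} below.
\end{itemize}
This is possible because the constants of Proposition \ref{higher} do not depend on $\Gamma$.

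\begin{prop}\label{iter}
There is a universal $\e_1>0$ with the following property. Let a state be $\Gamma_0$-bounded at a scale $\rho\le R$, with $\|(v,\cD u)\|_{M_R}\le\e_1$. Then the solution starting from it is regular on $(0,2R^2]$ and satisfies \eqref{hardy}. For $t\ge\rho^2$ it has scale $\sqrt t$ with universal constants.
\end{prop}
\begin{proof}
Lemma \ref{state} and Propositions \ref{local} and \ref{higher} give these properties on $(0,16\rho^2]$. Here \eqref{hardy} follows from \eqref{emb} and the inequalities of Hardy and Sobolev. The data are attained in $L^2_{loc}\times H^1_{loc}$, since $U'\in C_{1/2}(L^2\times\cV)$.

Suppose that the properties hold on $(0,T]$, where $16\rho^2\le T\le2R^2$. The state at time $T/2$ is $\Gamma_0$-bounded at scale $\sqrt{T/2}$. By Lemma \ref{energy}, it has $\Theta\le C\e_1$ at this scale. For small $\e_1$ we can restart from it. This extends the solution to $(0,17T/2]$ with the same constants, and we conclude by induction.
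\end{proof}

\begin{lemma}\label{approx}
Assume \eqref{Ini} with $\e_0$ small. For $\rho\le R_0$ there are states $(v^\rho,u^\rho)$, $\Gamma_0$-bounded at scale $\rho$, with $\|(v^\rho,\cD u^\rho)\|_{M_{R_0}}\le\e_1$. They converge to $(v_0,u_0)$ in $L^2_{loc}\times H^1_{loc}$ as $\rho\to0$.
\end{lemma}
\begin{proof}
Rescale so that $\rho=1$, and let $\kappa$ denote quantities which tend to $0$ with $\e_0$. By Lemma \ref{rigid}, $u_0$ is $\kappa$-close in $H^1(B_{100}(x))$ to a model $m_x$. Consider the centres of those $m_x$ whose centre lies in $B_{10}(x)$. Two of them at distance at most $30$ are $\kappa$-close and carry the same sign. Let $A$ be a maximal $30$-separated set of such centres.

Let $\varphi$ be a radial mollifier supported in $B_1$, and let $\phi$ be as in Lemma \ref{state}. Put
$$v^1=v_0*\varphi,\qquad u^1=\Pi\big(\phi(\pm H_a)+(1-\phi)\,u_0*\varphi\big).$$
A model satisfies $\Pi(m*\varphi)=m$ away from its centre. Hence this state is universally bounded, and $|\cD u^1|\le\kappa$.

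Put $g(x)=\int_{B_6(x)}|\D u_0|^2$. We claim that $|\cD u^1|\le|\cD u_0|*\varphi+Cg$. Where $\phi\ne0$ we have $g\ge1$, so this is clear. Where $\phi=0$, we use $\cD\Pi(f)=\mathsf a(f)\D f$, with $\mathsf a$ smooth. The error is then at most $C\int_{B_1(x)}|u_0-u_0*\varphi(x)||\D u_0|$, and Poincar\'e's inequality proves the claim. Combining the two bounds gives
$$|\cD u^1|^2\le2|\cD u_0|^2*\varphi+C\kappa g .$$
By \eqref{cacc}, $\int_{B_r}g\le Cr$ for $1\le r\le R_0$. This proves the Morrey bound.

Return to the original variables. Each ball $B_\rho(a)$ carries Dirichlet energy at least $\rho$ for $u_0$. Hence $\int_{B_{5\rho}(a)}|\D u^\rho|^2\le C\int_{B_\rho(a)}|\D u_0|^2$, and the union of the balls $B_{5\rho}(a)$ has locally measure $O(\rho^2)$. Their contribution to the $H^1$-norm therefore tends to $0$. Outside them, $u^\rho$ is the projection of a mollification of length at least $\frac12$, and it converges strongly.
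\end{proof}

The $L^3$-bound in \eqref{main} needs a linear version of Lemma \ref{rigid}.

\begin{lemma}\label{static}
For a $\Gamma_0$-bounded state with $\Theta$ small enough,
$$\|\cD u\|_{L^q(B_1(x))}\le C\big(\|\cD u\|_{L^2(B_9(x))}+\|h(u)\|_{L^2(B_9(x))}\big).$$
\end{lemma}
\begin{proof}
Suppose first that $B_3(x)$ contains a defect, which we place at $0$. Write $u=\Pi(H+w)$ in $B_5$, with $w\perp H$. By Lemma \ref{state}(a), $\cD u$ differs from its linearization by at most $C\kappa(|\D w|+|w|/r)$. Since $rw$ vanishes at $0$, the integrand in \eqref{L} and Hardy's inequality give
$$\|\D w\|_{L^2(B_5)}+\|w/r\|_{L^2(B_5)}\le C\|\cD u\|_{L^2(B_5)}.$$
Also $|h(u)+Lw|\le C\kappa\sum_{k\le2}r^{k-2}|\D^kw|$. Apply \eqref{ellest}, for the background $H$, to a cut-off of $w$, and absorb the error. Then \eqref{emb} gives the estimate in $B_4$.

Otherwise take $x=0$. In $B_2$, \eqref{n} gives $\|\D n\|_{H^{-1}}\le C\|\cD u\|_{L^2}$. By the inequality of Ne\v cas, $\|n-\bar n\|_{L^2}\le C\|\D n\|_{H^{-1}}$, where $\bar n$ is the mean of $n$. Let $m=\Pi(\bar n_0x-\bar n')$. By \eqref{n} and $\D u=sP+\cD u$,
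$$\|u-m\|_{H^1(B_2)}\le C\|\cD u\|_{L^2(B_2)}.$$
Since $h(m)=0$, the interior elliptic estimate bounds $\|u-m\|_{H^2(B_1)}$ by the right side of the lemma. Since $\cD m=0$ and $q\le6$, this is enough.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Apply Proposition \ref{iter} to the states of Lemma \ref{approx}, and let $\rho\to0$. By the Arzel\`a-Ascoli theorem, the defect curves and the solutions converge along a subsequence. The limit is regular on $(0,2R_0^2]$, has scale $\sqrt t$ and satisfies \eqref{hardy}. The normalization of the pressure passes to the limit by \eqref{P}. We continue this solution to its maximal interval.

The inequality \eqref{hol} and the bound of Lemma \ref{energy} also pass to the limit. Thus the data are attained weakly, and $\limsup_{t\to0}\mathcal E(t)\le\mathcal E(0)$. Since $W-k_1\cN\simeq|\D u|^2$ and $\int\cN\Phi$ is weakly continuous, the data are attained strongly.

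Put $f=(v,\cD u)$ and $f_0=f(0)$. Fix $x$ and $t\le R_0^2$, rescale so that $t=1$, and take $\Phi=\Phi_{x,1}$. By Lemma \ref{energy}, there is a time $t_0\in(\frac12,1)$ at which
$$\|v\|_{H^1}+\|\cD u\|+\|h\|\le C\|f_0\|.$$
Restart at $t_0$. By \eqref{resid}, \eqref{Xest}, the identity $h\circ\Psi=N$ and Lemma \ref{energy}, the same bound holds at time $1$. We apply Lemma \ref{static} and scale back. With $\rho=\sqrt t$, this gives
\begin{equation}\label{point}
\Big(\rho^{-3}\int_{B_\rho(x)}|f(t)|^q\Big)^{2/q}\le CF_\rho(x),\qquad F_\rho=\rho^{-3}\Phi_{0,\rho}*|f_0|^2 .
\end{equation}

Raise \eqref{point} to the power $\frac32$ and integrate over a ball of radius $2R_0$. By the inequalities of H\"older and Minkowski, we get \eqref{main} for $L^3_{R_0}$. The Morrey bound follows from \eqref{point} for radii below $\sqrt t$, and from Lemma \ref{energy} for larger radii. If $f_0\in L^3_{R_0}$, then $F_\rho^{3/2}$ converges in $L^1_{loc}$. As $q>3$, \eqref{point} shows that $|f(t)|^3$ is locally equi-integrable. This proves (i).

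By Lemma \ref{state}(a), $|\dot a_j|=|v(a_j)|\le\kappa t^{-1/2}$, and the defects are $30R_0$ apart at time $R_0^2$. Hence they are at least $R_0$ apart at earlier times, and they have limits $a_j(0)$. By \eqref{hol} and Lemma \ref{rigid}, $u_0$ and $u(r^2)$ are close to the same model in $B_{100r}(x)$, in the scaled $H^1$-norm. For small $r$, the quantity $r^{-1}\int_{B_r(x)}|\D u_0|^2$ is therefore close to $8\pi$ if $x$ is one of the $a_j(0)$, and less than $1$ otherwise. This proves (ii).

If (iii) failed at a time $t$, Proposition \ref{iter} would continue the solution to the time $t+2(T^*-t)>T^*$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
For $f\in L^3(\R^3)$ we have $\|f\|_{L^3_R}\to0$ as $R\to0$. So \eqref{Ini} holds for some $R_0$. If the $L^3$-norm is small, it holds for all $R_0$. The corresponding solutions agree by Theorem \ref{thm2}, which we prove next.
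\end{proof}

\section{\bf Uniqueness}

We first compare the coordinates with a distance which does not depend on the background.

\begin{lemma}\label{dist}
Let two states satisfy Lemma \ref{state}(a) and have coordinates $U_1,U_2$ for the same background, with $[U_i]_{H^1\times\cW}\le C\kappa$. If $\kappa$ is small, then
$$\|U_1-U_2\|_{H^{-1}\times\cH}\simeq\|v_1-v_2\|_{H^{-1}}+\|u_1-u_2\|,$$
with universal constants.
\end{lemma}
\begin{proof}
Put $z=z_1-z_2$ and $\zeta=\zeta_1-\zeta_2$. Integrating $\cB$ along the segment from $z_2$ to $z_1$ gives $\|u_1-u_2\|\le C\|z\|$.

The converse needs proof only in $B_1(a)$. Let $\alpha=|\zeta(0)|$ and $r_0=2\alpha/c_0$. For $r\ge r_0$, both $\zeta_1(r)$ and $\zeta_2(r)$ lie in the domain of the contraction defined by \eqref{sphere} for $u_2$. Hence
$$\|z(r\,\cdot)\|_{L^2(S^2)}\le C\|(u_1-u_2)(r\,\cdot+\zeta_1(r))\|_{L^2(S^2)}.$$
This controls $z$ outside $B_{r_0}$. For $r\le2r_0$ we have $|\zeta(r)-\zeta(0)|\le\alpha/2$ and $|z|\le C(1+\alpha/r)$. Therefore
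$$\int_{B_{r_0}}|z|^2\le C\alpha^3\le C\int_{r_0}^{2r_0}|\zeta|^2dr\le C\int_{B_{2r_0}\setminus B_{r_0}}|z|^2 .$$

For the velocity, let $P_i$ be the map $v\mapsto V$ of \eqref{chart} for $\zeta_i$. By duality and \eqref{rad}, $P_i^{\pm1}-I$ is locally bounded on $H^{-1}$. Its values are divergence-free and supported in the balls $B_1(a)$, so they have mean zero in each ball. Thus $P_i^{\pm1}$ is bounded for our weighted $H^{-1}$-norm. Along the segment from $\zeta_2$ to $\zeta_1$, the transform $V$ of $v_2$ has derivative $\curl(V\times(\D\Psi)^{-1}\zeta)$. By \eqref{rad}, $\|(P_1-P_2)v_2\|_{H^{-1}}\le C\|z\|$. Since $V_1-V_2=P_1(v_1-v_2)+(P_1-P_2)v_2$, the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Apply Proposition \ref{iter} from times tending to $0$. It shows that both solutions have scale $\sqrt t$, with universal constants, for $t<\min\{T,R^2\}$. Using the weight $\Phi_{0,R}$, put
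$$d(t)=\|v_1-v_2\|_{H^{-1}}+\|u_1-u_2\|,\qquad D(t)=\sup_{[t/2,t]}d .$$
The two terms of $d$ scale in the same way. By \eqref{hol}, $D(t)=O(t^{1/4})$.

We claim that there is a universal $C_1$ such that, for each $\tau\in(0,\frac14)$ and for $\e_2$ small depending on $\tau$,
\begin{equation}\label{claim}
D(t)\le C_1D(2\tau t)\qquad\text{for }t<\min\{T,R^2\}.
\end{equation}
Choose $\tau$ with $C_1(2\tau)^{1/4}<1$. Iterating \eqref{claim} gives $D=0$, and forward uniqueness of regular solutions finishes the proof.

To prove \eqref{claim}, rescale so that $t=1$; then $R\ge1$. On $[\tau,1]$ both solutions are $\Gamma(\tau)$-bounded, and their directors are close by \eqref{hol}. Let $\kappa\le\tau^2$ be small. By Lemma \ref{state}, for small $\e_2$ both solutions are given by Proposition \ref{local}, started at time $\tau$ with the same background. Put $U=(V,z)=U_1-U_2$ and
$$S=\|U\|_{H^1\times\cW}+\|\p_tz\|_\cH .$$

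Fix $s\in(\tau,1)$ as the initial time. The equations give
$$\|\cF(U_1(s))-\cF(U_2(s))\|_{H^{-1}\times\cH}+\|G(z_1(s))-G(z_2(s))\|_\cH\le CS(s).$$
By Lemmas \ref{nonlin} and \ref{lin}, it follows that $\|U-U(s)\|_X\le CS(s)$, and then that
$$\|\cL U+(0,f_*)\|_Y\le C\kappa S(s),\qquad f_*=\big(G(z_1)-G(z_2)-Lz\big)(s).$$
By Lemma \ref{maps}, $\|f_*\|_\cY\le C\kappa S(s)$ and $\|f_*\|_{\cV^*}\le C\kappa\|z(s)\|_\cV$. Pairing $Lz(s)+f_*$ with $\Phi z(s)$ and using \eqref{gard}, we get $\|z(s)\|_\cV^2\le Cd(s)S(s)$. Hence $z_*=(\lambda_0+L)^{-1}f_*$ satisfies
$$\|z_*\|_\cW\le C\kappa S(s),\qquad\|z_*\|_\cH\le C\kappa\big(d(s)S(s)\big)^{1/2}.$$
Moreover, $\|\cL(U+(0,z_*))\|_Y\le C\kappa S(s)$. We apply \eqref{smooth} to $U+(0,z_*)$, and use Lemma \ref{dist} and Young's inequality. For $s<t\le1$ this gives
\begin{equation}\label{two}
d(t)\le Cd(s)+C\kappa S(s),\qquad S(t)\le C(t-s)^{-2}d(s)+C\kappa S(s).
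\end{equation}

The function $S$ is bounded. Iterating the second inequality along the times $\tau(1+2^{-k})$ therefore gives $S(2\tau)\le C\tau^{-2}D(2\tau)$. The first inequality, with $s=2\tau$, now gives \eqref{claim}, because $\kappa\le\tau^2$.
\end{proof}

\section{\bf The case $k_1\ge k_2$}

A weak solution is a distributional solution with $(v,\D u)\in L^\infty(0,T;L^2_{loc})$ which attains its data in distributions. No normalization of the pressure is required. Formulas \eqref{alg}-\eqref{cacc}, \eqref{L} and the first bound in \eqref{dt} hold for all Frank constants. The eigenvalue of $\cA$ on the twist modes $e\times\omega$ is now $\mu=2(k_2-k_1)\le0$. Put $\mathsf L=-2k_3\p_r^2+2\mu r^{-2}$.

\begin{lemma}\label{adj}
On $(0,\infty)$, the system
\begin{equation}\label{ode}
\mathsf L\theta+\theta+\frac\eta r=0,\qquad-\eta''+\frac{3\eta}{r^2}+\eta+\frac\theta r=0
\end{equation}
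has an exponentially decaying solution with $\eta\not\equiv0$ such that $(r\p_r)^k(\theta,\eta/r)$ is bounded near $0$ for every $k$.
\end{lemma}
\begin{proof}
The solution space has dimension $4$. At infinity the coefficients tend to those of $2k_3\theta''=\theta$, $\eta''=\eta$. So the exponentially decaying solutions form a subspace of dimension $2$.

For the unknowns $(\theta,\eta/r)$, the origin is a regular singular point. Its exponents are $(-1\pm\sqrt{13})/2$ and the two roots of $k_3\nu(\nu-1)=\mu$. Since $\mu\le0$, three exponents have nonnegative real part. Real part zero occurs only for the simple exponent $0$, when $\mu=0$. Hence the solutions with the stated bounds at $0$ form a subspace of dimension $3$.

The two subspaces intersect nontrivially. Finally, $\eta\equiv0$ would force $\theta\equiv0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
The cosine transform of $r^2\eta$ is analytic and not identically zero. So there is $n\ge1$ with $\int_0^\infty r^{2n}\eta\,dr\ne0$. Fix a unit vector $e$ and put
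$$v_0=\chi(|x|)\,|x|^{2n-2}\,e\times x .$$
Suppose that weak solutions with the stated bound exist along a sequence $\e\to0$. Constants may now depend on $T$, $R$ and that bound.

{\it Step 1: linearization.} Let $w=u-H$. By \eqref{dt}, $\|w(t)\|_{H^{-3}(B)}\le C\e$ on unit balls. Since $H\cdot w=-\frac12|w|^2$, expansion of \eqref{alg} gives
$$|\D w|^2+\tr(\D w)^2-(\dv w)^2+\frac2r\,\p_r|w|^2=|\mathsf b|^2+2|\Sigma|^2 .$$
Let $B_s\subset B_{s'}$ be concentric balls of comparable radii, away from $0$. Integration against the square of a cut-off function, followed by interpolation, gives
$$\|w\|_{H^1(B_s)}\le C\e+\frac C{s'-s}\|w\|_{L^2(B_{s'})}\le\frac12\|w\|_{H^1(B_{s'})}+\frac{C\e}{(s'-s)^4}.$$
By the usual iteration, $w/\e$ is bounded in $L^\infty H^1_{loc}(\R^3\setminus\{0\})$.

Let $(V,z)$ be a weak limit of $(v,w)/\e$. Away from $0$, the nonlinear remainders in the weak formulation are $O(|v|^2+|w|^2+|\D w|^2)$. Hence $z\perp H$, the data are $(v_0,0)$, and on $\R^3\setminus\{0\}$,
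$$\p_tz+V\cdot\D H+Lz=0,\qquad\p_tV-\Delta V+\D p=r^{-1}Lz .$$
Moreover, $V$ and the linearized twist $r^{-1}\curl_{S^2}z$ belong to $L^\infty L^3_{uloc}$.

{\it Step 2: the twist mode.} Let $r^{-1}\xi\,e\times\omega$ and $r^{-1}\upsilon\,e\times\omega$ be the projections of $z$ and $V$ onto $e\times\omega$. The pressure drops out, and
\begin{equation}\label{mode}
\p_t\xi+\frac\upsilon r+\mathsf L\xi=0,\qquad\p_t\upsilon-\upsilon''+\frac{2\upsilon}{r^2}-\frac{\mathsf L\xi}r=0 .
\end{equation}
The data are $\xi=0$ and $\upsilon=\chi r^{2n}$. By the $L^3$-bounds, the local integrals of $|\xi|$ and $|\upsilon|$ grow at most polynomially at infinity, and
\begin{equation}\label{bdry}
\int_\rho^{2\rho}\Big(\frac{|\xi|}{r^2}+\frac{|\upsilon|}r\Big)dr\to0\quad\text{as }\rho\to0,
\end{equation}
boundedly, for almost every $t$.

For $\lambda\ge1$ put
$$\eta_\lambda(r)=\eta(\sqrt\lambda\,r),\qquad\varphi_\lambda(r)=\sqrt\lambda\,\theta(\sqrt\lambda\,r)+\eta_\lambda(r)/r .$$
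Test \eqref{mode} with $(\varphi_\lambda,\eta_\lambda)$, cut off near $0$ and $\infty$. The errors vanish in the limit, by \eqref{bdry} and Lemma \ref{adj}. By \eqref{ode}, the function $I(t)=\int_0^\infty(\xi\varphi_\lambda+\upsilon\eta_\lambda)\,dr$ satisfies $I'=\lambda I$. Therefore
$$I(t)=e^{\lambda t}\lambda^{-n-1/2}\Big(\int_0^\infty r^{2n}\eta\,dr+o(1)\Big)\quad\text{as }\lambda\to\infty .$$
On the other hand, the $L^3$-bounds give $|I(t)|\le C\sqrt\lambda$ for almost every $t<T$. This is a contradiction.
\end{proof}

\end{document}
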